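\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\tW}{\widetilde W}
\newcommand{\hs}{\hat\sigma}
\newcommand{\db}{\bar\partial}
\newcommand{\su}{\mathfrak{su}(2)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\begin{abstract}
Every finitely presented group is the fundamental group of a compact six-manifold carrying a smooth solution of the Strominger system with positive $\alpha'$, non-zero flux and non-constant dilaton. The gauge field is flat, and the anomaly is cancelled by a metric connection on the tangent bundle which is constructed together with the solution. The underlying balanced threefolds come from a transition along curves of higher genus, in which the smoothed conifold $SL(2,\C)$ is replaced by its quotient by a Kleinian group.
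\end{abstract}

\title[The Strominger system with arbitrary fundamental group]{Compact solutions of the Strominger system\\ with arbitrary fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to show that the Strominger system imposes no restriction on the fundamental group of a compact inner space.

A K\"ahler Calabi--Yau threefold has a virtually abelian fundamental group. Strominger \cite{Str} and Hull \cite{Hull} allowed the heterotic background to carry flux. The inner space is then a conformally balanced threefold with trivial canonical bundle, subject to an anomaly cancellation condition, and a basic problem is to decide which manifolds occur. Compact solutions have been found on K\"ahler threefolds \cite{LY,AG,CPY}, on torus bundles over K3 surfaces and orbifolds \cite{FY,FGV}, on nilmanifolds \cite{FIUV}, on quotients of $SL(2,\C)$ \cite{FeY}, and on fibrations over Riemann surfaces \cite{FHP}. Complete solutions with non-constant dilaton were given in \cite{FIUVa}. In these compact examples the fundamental group is virtually solvable, or a lattice in $SL(2,\C)$, or an extension of a surface group by an abelian group. Many more balanced threefolds come from conifold transitions \cite{Fr1,FLY}, but those do not change the fundamental group.

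Greater flexibility is known for neighbouring structures. Taubes \cite{Ta} realized every finitely presented group by a twistor space, which is balanced but has non-trivial canonical bundle; see also \cite{PP}. Fine and Panov \cite{FP2} did the same for symplectic six-manifolds with $c_1=0$. Khelifati \cite{Kh} asks which non-amenable groups occur for complex manifolds with trivial canonical bundle. Our main result is the following.

\begin{thrm}\label{main}
For every finitely presented group $G$ there is a compact complex threefold $X$ with trivial canonical bundle and $\pi_1(X)\cong G$, with the following properties.
\begin{enumerate}
\item[(a)] $X$ carries a real $(1,1)$-form $\psi$ with $dd^c\psi>0$. In particular $X$ is balanced and not K\"ahler.
\item[(b)] For every $\alpha'>0$ and every flat unitary gauge bundle, $X$ carries a smooth solution of the Strominger system \eqref{susy}, \eqref{anom} with non-zero flux and non-constant dilaton, using the first Pontrjagin form of a metric connection $\nabla$ on $TX$.
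\end{enumerate}
\end{thrm}

In (b) the connection $\nabla$ is one of the unknowns, as in the form of Yau's existence conjecture recorded in \cite[Conjecture 2.1]{GG}. We do not obtain the Chern connection, the $(-)$-connection or an instanton. Accordingly, we make no claim about the heterotic equations of motion, which require $\nabla$ to be an instanton \cite{Iv}. Part (a) solves the supersymmetry equations, and these do not involve $\nabla$.

The threefolds are produced by a surgery which we call a \emph{Kleinian transition}. Let $\Gamma\subset SL(2,\C)$ be a torsion-free convex cocompact group. Let $M$ be its compact Kleinian manifold, with non-empty boundary formed by Riemann surfaces $\Sigma_j$, and let $\rho:\Gamma\to SU(2)$ be a representation. These data give a square root $\vartheta_j$ of $K_{\Sigma_j}$ and a flat rank two bundle $U_j$ on $\Sigma_j$, see Section~\ref{model}.

\begin{thrm}\label{trans}
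Suppose that $\rho$ is irreducible on each $\Sigma_j$ and that $H^1(M,\su_\rho)\to H^1(\partial M,\su_\rho)$ is injective. For each $j$ let $W_j$ be a compact complex threefold with trivial canonical bundle and $H^1(\OO_{W_j})=H^2(T_{W_j})=0$. Suppose that $W_j$ contains $\Sigma_j$ with normal bundle $N_j\cong\vartheta_j\otimes U_j$, and that $H^1(\Sigma_j,N_j)=0$.

Then there is a compact complex threefold $X$ with trivial canonical bundle, obtained by removing a tubular neighbourhood of $\Sigma_j$ from each $W_j$ and gluing the complements to the boundary of an $S^3$-bundle over $M$. If each $W_j$ has a real $(1,1)$-form $\psi_j$ with $dd^c\psi_j>0$ and $\int_{\Sigma_j}\psi_j>0$, then $X$ can be chosen to have a real $(1,1)$-form $\psi$ with $dd^c\psi>0$.
\end{thrm}

For trivial $\Gamma$ the same surgery is the conifold transition of Clemens and Friedman. The last assertion of Theorem~\ref{trans} is a higher genus counterpart of the theorem of Fu, Li and Yau \cite{FLY}, although the proof is different. The link between the conifold and hyperbolic three-manifolds is due to Fine and Panov \cite{FP1}. Twisted quotients of $SL(2,\C)$ were studied by Ghys \cite{Gh}, and the compactifications that we use appear in the work of Guillot \cite{Gu} and M\'endez \cite{Me}. Killing relators by gluing in simply connected pieces follows Gompf \cite{Go}.

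Theorem~\ref{trans} is proved in Sections~\ref{smooth} and~\ref{bal}. The two parts of Theorem~\ref{main} are proved in Sections~\ref{group} and~\ref{anomaly}.

\textbf{Our conventions:} We put $d^c=i(\db-\partial)$ and often omit wedge signs. A real $(2,2)$-form is positive if it is the square of a Hermitian form. A metric connection with curvature forms $R^i_j$ has $8\pi^2p_1=\sum_{i<j}R^i_j\wedge R^i_j$. Positive constants $c,C$ may change from line to line.

\section{The Strominger system and the inner space}

Let $X$ be a complex threefold with a holomorphic volume form $\Omega$ and a Hermitian form $\omega$, and let $A$ be a unitary connection on a bundle over $X$. By \cite{Str,LY}, the Killing spinor equations amount to
\begin{equation}\label{susy}
d(\|\Omega\|_\omega\,\omega^2)=0,\qquad (F^A)^{0,2}=0,\qquad F^A\wedge\omega^2=0 .
\end{equation}
The flux is $H=-d^c\omega$, and the dilaton is given by $e^{-2\phi}=\|\Omega\|_\omega$. With the signs of \cite{FIUVa}, the anomaly cancellation condition is
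\begin{equation}\label{anom}
dH=\frac{\alpha'}4\,8\pi^2\big(p_1(\nabla)-p_1(A)\big).
\end{equation}
The map $\Phi(\omega)=\|\Omega\|_\omega\omega^2$ is a pointwise diffeomorphism from positive $(1,1)$-forms to positive $(2,2)$-forms. So a form $\psi$ with $dd^c\psi>0$, together with any flat $A$, solves \eqref{susy}. It also excludes K\"ahler metrics, by Stokes' theorem.

\subsection{The geometric model}\label{model}
Consider the quadric
\[
Q=\{[Z:s]\in\PP(M_2(\C)\oplus\C):\ \det Z=s^2\}.
\]
The open set $s\neq0$ is $SL(2,\C)$, and its complement is $\{[vw^T]\}=\PP^1\times\PP^1$. The map $\pi[Z:s]=ZZ^*/\tr ZZ^*$ is a smooth proper map onto the closed Klein ball $\mathbb H^3\cup\PP^1$. Its fibres are the cosets $Z\cdot SU(2)$ over $\mathbb H^3$ and the lines $\{v\}\times\PP^1$ over the boundary.

Let $\mathcal D\subset\PP^1$ be the domain of discontinuity of $\Gamma$. Thus $M=\Gamma\backslash(\mathbb H^3\cup\mathcal D)$ and $\Sigma=\bigsqcup\Sigma_j=\Gamma\backslash\mathcal D$. Let $\Gamma$ act on $Q$ by $Z\mapsto\gamma Z\rho(\gamma)^{-1}$. The map $\pi$ is equivariant, so
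\[
Y=\Gamma\backslash\pi^{-1}(\mathbb H^3\cup\mathcal D)
\]
is a compact complex threefold. It contains the divisor $E=\{s=0\}$, which has a ruling $\pr:E\to\Sigma$. The complement $Y^\circ=Y\setminus E$ is an $S^3$-bundle over the interior of $M$. The bi-invariant volume form of $SL(2,\C)$ descends to a form $\Omega_Y$ on $Y^\circ$. It has a pole of order three along $E$ and a non-zero period on the fibres $S^3$.

The bundle $\OO(-1)$ on $\mathcal D$ descends to a square root $\vartheta$ of $K_\Sigma$. Lifts of a Kleinian group to $SL(2,\C)$ correspond to spin structures on $M$, and $\vartheta$ is the induced spin structure on the boundary. Let $U$ be the self-dual flat bundle defined by $\rho$. Then $E=\PP(\vartheta\otimes U)$, and the conormal bundle of $E$ in $Y$ is the tautological line bundle.

Let $\tW$ be the disjoint union of the blow-ups of the $W_j$ along the $\Sigma_j$. Its exceptional divisor is again $E$, and now the tautological bundle is the normal bundle. We shall smooth the normal crossing space
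\[
X_0=\tW\cup_EY .
\]
The bundles $\OO_{\tW}(E)$ and $\OO_Y(-E)$ glue to a line bundle $L$ on $X_0$. There are canonical sections $x$ of $L$ and $y$ of $L^{-1}$ with $Y=\{x=0\}$ and $\tW=\{y=0\}$. Since $K_{\tW}=\OO(E)$ and $K_Y=\OO(-3E)$, the bundle $K_{X_0}\otimes L^{-2}$ is trivial on every component. Each component of $\tW$ meets $Y$ in a connected surface, so this bundle has a global trivialization $\Omega_0$.

\section{The transition and the holomorphic volume form}\label{smooth}

\subsection{The cohomology of $Y$}
Flat bundles on $M$ are pulled back to $Y$ by $\pi$.

\begin{prop}\label{h1}
If $\cF$ is a unitary flat bundle on $M$, then $H^1(M,\cF)\to H^1(Y,\cF\otimes\OO_Y)$ is surjective.
\end{prop}

\begin{proof}
Regard forms on $Y$ as equivariant forms upstairs, and let $\Pi$ be the average over right translations by $SU(2)$. The group $\Gamma$ normalizes these translations. Hence $\Pi$ acts on forms on $Y$ with values in $\cF(-kE)$, and it commutes with $\db$.

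\emph{Step 1: an estimate.} The calculation is of the kind introduced in \cite{MM}. Choose a basis of $\su$ with $[e_a,e_b]=\epsilon_{abc}e_c$. Let $K_a,P_a$ be the left-invariant real vector fields of $e_a,ie_a$, and put $\bar V_a=\frac12(K_a+iP_a)$. Declaring the $\bar V_a$ orthonormal defines a complete Hermitian metric on $Y^\circ$. Identify a $(0,1)$-form $\alpha$ with the vector of its components $\alpha(\bar V_a)$. Then $\db\alpha=\bar V\times\alpha-\alpha$ and $\db^*\alpha=-V\cdot\alpha$. Put $\mathsf C\alpha=K\times\alpha$. We have $[V_a,\bar V_b]=0$, $[K_a,P_a]=0$ and $[P_a,P_b]=-\epsilon_{abc}K_c$. For $\alpha$ of compact support in $Y^\circ$, integration by parts gives
\begin{align*}
\|\db\alpha\|^2+\|\db^*\alpha\|^2&=\tfrac14\|K\alpha\|^2+\tfrac14\|P\alpha\|^2-(\mathsf C\alpha,\alpha)+\|\alpha\|^2,\\
\|P\alpha\|^2&=\|P\times\alpha\|^2+\|P\cdot\alpha\|^2+(\mathsf C\alpha,\alpha).
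\end{align*}
On each fibre $S^3$, split $\alpha$ into parts whose components have spin $l$ and which have spin $j$ as forms. Then $l\le j+1$, $-\sum K_a^2=l(l+1)$ and $2\mathsf C=l(l+1)+2-j(j+1)$. The operator $-\frac14\sum K_a^2-\frac34\mathsf C+1$ therefore has eigenvalues
\[
\tfrac18\big(3j(j+1)-l(l+1)+2\big)\ \ge\ j^2/4 .
\]
If $\Pi\alpha=0$ then $j\ge\frac12$, so $\|\db\alpha\|^2+\|\db^*\alpha\|^2\ge\frac1{16}\|\alpha\|^2$. By completeness and the usual duality argument \cite{AV}, every $\db$-closed $L^2$ form $\alpha$ with $\Pi\alpha=0$ equals $\db u$ for some $u\in L^2$.

\emph{Step 2: classes with $\Pi\alpha=0$ vanish.} For $k=0,1,2$ the operator $\Pi$ is the identity on $H^1(E,\cF(-kE)|_E)$. For $k=0$ the classes come from $\Sigma$, and for $k=1$ the group is zero. For $k=2$ the classes are detected on the fibres of $\pr$, and $SU(2)$ acts trivially on the line $H^1(\PP^1,\OO(-2))$.

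Let $\alpha$ be a smooth closed form on $Y$ with $\Pi\alpha=0$. Use the restriction sequence to $E$ three times, applying $1-\Pi$ after each step. This shows that $\alpha$ is cohomologous to a form with values in $\cF(-3E)$ which is still killed by $\Pi$. The fields $\bar V_a$ extend smoothly to $Y$, and the volume form of Step~1 is comparable to $|s|^{-6}dV_Y$. So the new $\alpha$ is in $L^2$, and $\alpha=\db u$ on $Y^\circ$ with $u\in L^2$. Near a point of $E$ write $\alpha/s^3=\db v$ with $v$ smooth. Then $u/s^3-v$ is holomorphic off $E$ and square integrable for $dV_Y$, so it extends across $E$. Thus $\alpha$ is exact on $Y$.

\emph{Step 3: invariant classes.} Let $\Pi\alpha=\alpha$. On $Y^\circ$ the differential of $\pi$ identifies $T^{0,1}$ with $\pi^*TM\otimes\C$. Hence $\alpha=(\pi^*a)^{0,1}$ for a closed $\cF$-valued form $a$ on the interior of $M$, bounded in the hyperbolic metric. After subtracting the image of a class in $H^1(M,\cF)$ we may assume $a=du$. Then $\pi^*u=O(\log(1/|s|))$ near $E$, and the extension argument of Step~2 shows that $\pi^*u$ is smooth on $Y$.
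\end{proof}

Let $\cT_Y=T_Y(-\log E)$ be the sheaf of vector fields tangent to $E$.

\begin{cor}\label{ycoh}
Under the assumptions of Theorem~\ref{trans}, $H^2(Y,\cT_Y)=0$ and $H^1(Y,\cT_Y)\to H^1(E,T_E)$ is surjective.
\end{cor}

\begin{proof}
Let $\cG$ be the holomorphic bundle on $Y$ defined by the flat bundle $\su_\rho\otimes\C$. By irreducibility $H^0(E,\cG)=0$. So $H^1(Y,\cG(-E))$ is the kernel of the map $H^1(Y,\cG)\to H^1(E,\cG)$, whose target is $H^{0,1}(\Sigma,\su_\rho\otimes\C)$. By Proposition~\ref{h1}, an element of this kernel comes from a closed form $a$ on $M$ whose class on $\Sigma$ has type $(1,0)$. Stokes' theorem gives $\int_\Sigma\langle a\wedge\bar a\rangle=0$, so the class on $\Sigma$ is zero. By assumption $[a]=0$. Thus $H^1(Y,\cG(-E))=0$.

A bundle on $E$ which is a sum of copies of $\OO(-1)$ on each fibre has no cohomology. Hence $H^1(Y,\cG(-2E))=0$, and Serre duality gives $H^2(Y,\cG(-E))=0$. It follows that
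\begin{equation}\label{gcoh}
H^2(Y,\cG)=0,\qquad H^1(Y,\cG)\to H^1(E,\cG)=H^1(E,T_{E/\Sigma})\ \text{ is onto.}
\end{equation}

The left-invariant fields define an injection $\cG\to\cT_Y$, whose determinant vanishes to order two along $E$. Along $E$ it has rank two and cokernel $\pr^*T_\Sigma$. So its cokernel $\mathcal C$ on $Y$ is an extension of $\pr^*T_\Sigma$ by $\pr^*T_\Sigma\otimes\OO_E(-E)$, and $H^q(\mathcal C)=H^q(\Sigma,T_\Sigma)$. By \eqref{gcoh}, $H^2(\cT_Y)=0$ and $H^1(\cT_Y)$ maps onto $H^1(\Sigma,T_\Sigma)$. The second part of \eqref{gcoh} and the sequence $0\to T_{E/\Sigma}\to T_E\to\pr^*T_\Sigma\to0$ finish the proof.
\end{proof}

\subsection{Smoothing. Proof of the first part of Theorem~\ref{trans}}
We use logarithmic deformations, as in \cite{DF,KN}. The obstruction group need not vanish here, and the obstructions are removed by the following lemma. Put $R_n=\C[t]/(t^{n+1})$.

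\begin{lemma}\label{period}
Consider a deformation of $Y^\circ$ over $R_{n+1}$, with local relative holomorphic volume forms $\Omega_i$ that reduce to $\Omega_Y$. If $\Omega_j=(1+t^{n+1}\eta_{ij})\Omega_i$ with constants $\eta_{ij}$, then $[\eta]=0$ in $H^1(Y^\circ,\C)=H^1(M,\C)$.
\end{lemma}

\begin{proof}
The $\Omega_i$ define a relative top-degree form with values in a rank one local system $\mathcal L$ of $R_{n+1}$-modules, with monodromy $1\pm t^{n+1}\eta$. By the relative Poincar\'e lemma this form has a class in $H^3(Y^\circ,\mathcal L)$. Integration over the fibres $S^3$ gives a section of $\mathcal L$ over the interior of $M$. Modulo $t$ this section is the non-zero period of $\Omega_Y$. So it generates $\mathcal L$, and the monodromy is trivial.
\end{proof}

Consider deformations $(X_n,L,x,y)$ over $R_n$ with $xy=t$, which near $E$ are locally isomorphic to the standard model $\{xy=t\}\times\C^2$. Liftings to $R_{n+1}$ exist locally and are locally isomorphic. Their automorphisms form the logarithmic tangent sheaf $\cT$, which near $E$ is free on $e=x\partial_x-y\partial_y$, $\partial_{z_1}$, $\partial_{z_2}$ \cite[\S2]{KN}. Its restrictions to the components are $\cT_Y$ and $\cT_W=T_{\tW}(-\log E)$.

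We include in the data a trivialization $\Omega_n$ of $K_{X_n/R_n}\otimes L^{-2}$ extending $\Omega_0$. Divergence with respect to $\Omega_0$ is a map of sheaves $\dv:\cT\to\OO_{X_0}$. It is surjective, as one sees by integrating in $z_1$, and the same holds on each component and on $E$. Let $\cS,\cS_W,\cS_Y$ be its kernels in $\cT,\cT_W,\cT_Y$. By surjectivity, liftings of $(X_n,\Omega_n)$ are still locally isomorphic. So the obstruction to a global lifting is a class $o\in H^2(X_0,\cS)$.

Along $E$ we have $\dv e=2$, so the kernel of $\dv$ in $\cT|_E$ is $T_E$. This gives an exact sequence
\begin{equation}\label{mv}
0\to\cS\to\cS_W\oplus\cS_Y\to T_E\to0 .
\end{equation}
If $b$ is the blow-down map, there is also an exact sequence $0\to\cT_W\to b^*T_W\to\pr^*N\to0$. Hence $H^2(\cT_W)=0$. Since $H^1(\OO_{\tW})=0$, we get $H^2(\cS_W)=0$.

The map $\dv:H^1(\cT_Y)\to H^1(\OO_Y)$ is zero. Indeed, by Proposition~\ref{h1} any class in $H^1(\cT_Y)$ has a cocycle $v_{ij}$ with constant divergences, and Lemma~\ref{period} applies to the first order deformation that it defines. So $H^1(\cS_Y)$ maps onto $H^1(\cT_Y)$, and by Corollary~\ref{ycoh} it maps onto $H^1(T_E)$. Now \eqref{mv} shows that $H^2(X_0,\cS)\to H^2(Y,\cS_Y)$ is injective.

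Since $H^2(\cT_Y)=0$, the class $o|_Y$ is the coboundary of an element of $H^1(\OO_Y)$, which comes from some $\eta\in H^1(M,\C)$. On a fine cover of $Y^\circ$, choose local liftings of $(X_n,\Omega_n)$ and volume-preserving gluing maps. Their failure to form a cocycle is then the \v Cech coboundary of vector fields $v_{ij}$ with $\dv v_{ij}=\eta_{ij}$. Correcting the gluing maps by $-t^{n+1}v_{ij}$ puts us in the situation of Lemma~\ref{period}. Hence $\eta=0$ and $o=0$.

We thus obtain a formal deformation of $X_0$ over $\C[[t]]$. It is induced by a formal arc in the versal deformation space of $X_0$ \cite{Gr}. By Artin approximation \cite{Ar}, some convergent arc agrees with it modulo $t^2$. The resulting family $\cX\to\Delta$ has smooth total space and smooth fibres $X_t$ for small $t\neq0$. On it we take $L=\OO(Y)$, with sections $x,y$ such that $xy=t$. As for any such degeneration, $X_t$ is obtained by deleting tubular neighbourhoods of $E$ from $\tW$ and $Y$ and gluing the boundaries.

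It remains to extend $\Omega_0$ to this family. The obstruction at each order lies in $H^1(\OO_{X_0})$. This group injects into $H^1(\OO_Y)$, because $H^1(\OO_{\tW})=0$ and $H^0(\OO_{\tW})=H^0(\OO_E)$. The obstruction therefore vanishes by Proposition~\ref{h1} and Lemma~\ref{period}. By Grauert's comparison theorem, $\Omega_0$ extends to a neighbourhood of $X_0$. As $L$ is trivial on $X_t$, so is $K_{X_t}$. \qed

\section{Balanced metrics}\label{bal}

\subsection{Patching potentials along the neck}
Let $\cX\to\Delta$ have smooth total space and central fibre $\tW\cup_EY$. We treat two cases together. In the first, the family is that of Section~\ref{smooth}, and we put $\epsilon=-1$. In the second, $\tW$ is a blow-up along rational curves with normal bundle $\OO(-1)^2$, $Y$ is a union of copies of $Q$, and we put $\epsilon=1$.

Give $L=\OO(Y)$ a Hermitian metric which on $E$ is induced by the constant curvature metric on $\vartheta$ and the flat metric on $U$. Put
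\[
\Lambda=-\log|t|^2,\qquad \tau=\log|x|^2,\qquad \tau'=-\log|y|^2=\tau+\Lambda,\qquad \nu=d\tau\wedge d^c\tau .
\]
The form $\Theta=dd^c\tau$ extends to a smooth closed form on $\cX$. We have $\Theta|_E=\varphi+\epsilon\sigma$, where $\sigma$ is an area form on the curves and $\varphi$ is the Fubini--Study form of the fibres of $\pr$.

Forms on the fibres of $\cX$, and their derivatives, are measured using frames of the relative logarithmic tangent bundle. Extend $\sigma$ and $\varphi$ near $E$ as semi-positive forms on this bundle. Then $\Xi=\nu\sigma+\nu\varphi+\sigma\varphi$ is positive near $E$.

Let $\hs$ be a smooth real $(1,1)$-form on $\cX$ whose pull-back to $E$ is $\sigma$. A smooth form whose pull-back to $E$ vanishes is $O(|x|+|y|)$ in our norms. Thus, for functions $a,b$ of $\tau$,
\begin{equation}\label{neck}
dd^c(a\hs+b\Theta)=(a''+\epsilon b'')\,\nu\sigma+b''\nu\varphi+(a'+2\epsilon b')\,\sigma\varphi+O\big([a,b](|x|+|y|)\big),
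\end{equation}
where $[a,b]$ is the sum of the absolute values of $a$, $b$ and their first two derivatives. We put $B=3\hs+\Theta$.

\begin{lemma}\label{patch}
Suppose that $dd^c\hs\ge0$ on $\tW$. Let $\beta=p\hs+q\Theta$, with $p>0$ and $m=p+2\epsilon q>0$. Let $\psi_Y$ on $Y\setminus E$ and $\psi_W$ on $\tW\setminus E$ be real $(1,1)$-forms with $dd^c\psi_Y>0$ and $dd^c\psi_W>0$. Suppose that near each component $E_j$ of $E$ there are constants $d_j,d_j'$ with
\[
\psi_Y=\tau'\beta+d_j\hs+O(e^{-\tau'/4}),\qquad \psi_W=\tau\beta+d_j'\hs+O(e^{\tau/4})
\]
in $C^2$. Then for small $t\neq0$ there is a real $(1,1)$-form $\psi_t$ on $X_t$ with $dd^c\psi_t>0$. Moreover $\psi_t-\Lambda\beta$ stays bounded near compact subsets of $\tW\setminus E$.
\end{lemma}

\begin{proof}
Let $(\psi,\varrho)$ stand for $(\psi_Y,e^{-\tau'/8})$ or $(\psi_W,e^{\tau/8})$. Near $E$, formula \eqref{neck} gives
\begin{equation}\label{two}
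dd^c(\varrho B)\ge\varrho\,(c\,\Xi-C\sigma\varphi),\qquad dd^c\psi\ge m\,\sigma\varphi-C\varrho^2\,\Xi .
\end{equation}
For small $\kappa>0$ we also have $dd^c\psi\ge(C\kappa\varrho/m)\,dd^c\psi$. Together with \eqref{two}, this shows that $dd^c(\psi+\kappa\varrho B)>0$ on a neighbourhood of $E$ which does not depend on $\kappa$. Fix $\kappa$ so small that positivity holds on the compact complement as well. Now cut off the $O(\varrho^2)$ remainder of $\psi$ in a region where $\varrho\ll\kappa$. By \eqref{two}, positivity is preserved. We may therefore assume that
\[
\psi_Y=\tau'\beta+\kappa e^{-\tau'/8}B+\sum d_j\chi_j\hs+\xi_Y,\qquad
\psi_W=\tau\beta+\kappa e^{\tau/8}B+\sum d'_j\chi_j\hs+\xi_W .
\]
Here $\chi_j$ is a cut-off function on $\cX$, equal to $1$ near $E_j$ and to $0$ near the other components. The forms $\xi_Y,\xi_W$ have compact support in $Y\setminus E$ and $\tW\setminus E$. Extend them to $\cX$ with supports disjoint from $\tW$ and $Y$ respectively, and define
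\[
\psi_t=\tau'\beta+\kappa\big(e^{-\tau'/8}+e^{\tau/8}\big)B+\sum\Big(d_j+(d_j'-d_j)\frac{\tau'}\Lambda\Big)\chi_j\hs+\xi_Y+\xi_W .
\]

Consider the neck $\tau'\ge R$, $\tau\le-R$, with $R$ large and independent of $t$. The main terms of \eqref{neck} are at least $c(e^{-\tau'/8}+e^{\tau/8})\Xi$, since the coefficient of $\sigma\varphi$ is close to $m$. Where $\tau'\le\Lambda/2$, the error is $O(\tau'e^{-\tau'/2})$ and is absorbed. Where $\tau'\ge\Lambda/2$, apply \eqref{neck} to $\psi_t-\Lambda\beta$, with error $O(|\tau|e^{\tau/2})$. For the remaining term, the hypothesis on $\hs$ gives
\[
dd^c(\Lambda\beta)=\Lambda p\,dd^c\hs\ge-C\Lambda|y|\,\Xi\ge-C\Lambda e^{-\Lambda/4}\,\Xi .
\]
This is absorbed too, because $e^{\tau/8}\ge e^{-\Lambda/16}$ there.

Off the neck, as $t\to0$, the form $\psi_t$ converges smoothly to $\psi_Y$ on one side, and $\psi_t-\Lambda\beta$ converges smoothly to $\psi_W$ on the other. On the latter side the negative part of $dd^c(\Lambda\beta)$ is $O(\Lambda|t|)$. So $dd^c\psi_t>0$ everywhere.
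\end{proof}

\subsection{Proof of the second part of Theorem~\ref{trans}}
Here $\epsilon=-1$. Rescale $\psi_j$ and add $dd^c$ of a function, so that $\psi_j|_{\Sigma_j}=\sigma$. Let $\hs$ extend the pull-backs of the $\psi_j$ to $\tW$. By \eqref{neck}, any function $u$ of $\tau$ with $u',u''>0$ satisfies, near $E$,
\begin{equation}\label{ub}
dd^c(uB)\ge\Big(c\min(u',u'')-C(|u|+u'+u'')(|x|+|y|)\Big)\Xi .
\end{equation}

Let $\omega_Y=i\sum\theta^a\wedge\bar\theta^a$, where the $\theta^a$ are dual to the fields $V_a$ of Proposition~\ref{h1}. Then $dd^c\omega_Y=2\sum d\theta^a\wedge d\bar\theta^a>0$. The $\theta^a$ have poles of finite order along $E$, so $\omega_Y=O(e^{\mu_0\tau'})$ in $C^2$ for some $\mu_0>0$. Take $\mu>\mu_0$. Choose $u_0$ with $u_0',u_0''>0$, equal to $e^{\mu r}$ for $r\le1$, and equal to a linear function plus $e^{-r/4}$ for large $r$. Let $\chi(r)$ be a cut-off function equal to $1$ for $r\le0$ and to $0$ for $r\ge1$. Put
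\[
\psi_Y=\chi(\tau'-R)\,\omega_Y+u\,B,\qquad u=\kappa e^{\mu R}u_0(\tau'-R).
\]

There is an $R_0$, independent of $\kappa$ and of $R\ge R_0$, such that the right side of \eqref{ub} is at least $\frac c2\min(u',u'')\Xi$ for $\tau'\ge R_0$. On $\{\tau'\le R_0\}$ we have $u=\kappa e^{\mu\tau'}$, so $dd^c\psi_Y>0$ there once $\kappa$ is small. Finally, take $R$ so large that $\kappa e^{\mu R}$ dominates the cut-off error $O(e^{\mu_0R})$. Then $dd^c\psi_Y>0$ on $Y^\circ$, and
\[
\psi_Y=(m_1\tau'+m_2)B+O(e^{-\tau'/4}),\qquad m_1>0 .
\]
Subtracting the closed form $m_2\Theta$ gives the expansion required in Lemma~\ref{patch}, with $\beta=m_1B$.

On $\tW$ put $\psi_W=\lambda\hs+(m_1\tau+e^{\tau/4})B$. By \eqref{ub}, $dd^c\psi_W>0$ on a neighbourhood of $E$ independent of $\lambda\geq0$. Elsewhere this holds for large $\lambda$. Lemma~\ref{patch} completes the proof. \qed

\section{Prescribing the fundamental group}\label{group}

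Write a surface of genus two as a union $S\cup S'$ of two one-holed tori. Let $a_1,b_1$ and $a_2,b_2$ be the standard generators of their fundamental groups.

\subsection{A simply connected block}

\begin{prop}\label{block}
There are a compact complex threefold $W$, a curve $\Sigma\subset W$ of genus two, and a real $(1,1)$-form $\psi$ on $W$ with the following properties.
\begin{enumerate}
\item $K_W$ is trivial, $\pi_1(W)=1$, $H_2(W,\mathbb Z)=0$ and $H^1(\OO_W)=H^2(T_W)=0$.
\item The normal bundle $N$ of $\Sigma$ has $H^1(N)=0$. It equals $\vartheta\otimes U$, where $\vartheta^2=K_\Sigma$ and $U$ is given by a representation $\rho_0:\pi_1(\Sigma)\to SU(2)$ with $[\rho_0(a_1),\rho_0(b_1)]\ne1$.
\item $dd^c\psi>0$ and $\int_\Sigma\psi>0$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a quintic.} Take any curve $\Sigma$ of genus two and an even theta characteristic $\vartheta$, so that $H^1(\vartheta)=0$. Send $(a_1,b_1,a_2,b_2)$ to $(k_1,k_2,k_2,k_1)$, where $k_1,k_2\in SU(2)$ are close to $1$ and do not commute. Then $N=\vartheta\otimes U$ is stable, and $H^1(N)=0$ by semicontinuity. Condition (2) is open among pairs $(\Sigma,N)$ with $\det N=K_\Sigma$, by the Narasimhan--Seshadri correspondence \cite{NS}. Since $H^1(N)=0$, the curve also persists under small deformations of an ambient threefold \cite{Ko}.

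Embed $\Sigma$ in $\PP^4$ by a line bundle of degree six. Its ideal $I$ is generated by quadrics \cite{SD}. For a smooth subvariety of codimension $e$ in $\PP^r$ cut out by quadrics, \cite[Proposition 1]{BEL} gives $H^1(I^a(k))=0$ when $k\ge2a+2(e-1)-r$. In particular $H^1(I^2(5))=0$.

Both $N^*(1)$, which is stable of slope $5$, and $N_{\Sigma/\PP^4}(-1)$ are globally generated. So a general map $N\to N_{\Sigma/\PP^4}$ embeds $N$ as a subbundle, with quotient $\OO_\Sigma(5)$. The quotient map is the differential of a quintic polynomial vanishing on $\Sigma$. Add to it a general element of $H^0(I^2(5))$. By Bertini's theorem we obtain a smooth quintic containing $\Sigma$ with normal bundle $N$.

A line meets $\Sigma$ in a scheme of length at most two. The lines meeting it in length one form a family of dimension $4$, and those meeting it in length two form a family of dimension $2$. Such a line imposes $5$, respectively $4$, conditions on quintics containing $\Sigma$. After a small perturbation, therefore, no line on the quintic meets $\Sigma$. This persists under further small deformations of the pair. A general quintic contains two disjoint lines with normal bundle $\OO(-1)^2$ \cite{JK}, so we may assume that ours does.

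\emph{Step 2: a conifold transition.} The two lines are homologous and generate $H_2$. By \cite{Fr1} and \cite[Introduction and \S2]{Fr2}, their contraction has a smoothing with a semistable model as in the case $\epsilon=1$ of Section~\ref{bal}. Its smooth fibres $W_t$ have trivial canonical bundle and are diffeomorphic to a connected sum of copies of $S^3\times S^3$. Their Hodge--de Rham spectral sequence degenerates at $E_1$. Since $b_1=b_4=0$ and $T_{W_t}\cong\Omega^2_{W_t}$, they satisfy (1). The curve deforms to curves $\Sigma_t$ satisfying (2).

\emph{Step 3: the potential on the blown-up quintic $\tW$.} Let $h$ be the pull-back of the Fubini--Study form, normalized so that $h|_E=\sigma$, and let $\hs$ extend $h$. For small $\delta>0$ the form $h+\delta\Theta$ is K\"ahler on $\tW$. The space $H^2(\tW,\mathbb R)$ is spanned by the hyperplane class and $E_1,E_2$. Up to a common factor, the intersection numbers with the hyperplane class and with each $E_j$ are
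\[
\big(5-2\delta^2,\ 2\delta(1+\delta)\big)\ \text{ for }(h+\delta\Theta)^2,\qquad (2,\ p-2)\ \text{ for }\Theta\wedge(ph-\Theta).
\]
So for some $p>2$ these two classes are positively proportional. Put $\beta=p\hs-\Theta$. By the $dd^c$-lemma there is a smooth form $\psi'$ on $\tW$ such that, off $E$,
\[
dd^c(\tau\beta+\psi')=\Theta\wedge\beta+dd^c\psi'=c\,(h+\delta\Theta)^2>0 .
\]
On $E_j$, both $\Theta\wedge\beta$ and the right side are constant multiples of $\sigma\varphi$, with equal integrals. Hence $\psi'|_{E_j}$ is $dd^c$-closed. It is therefore a constant combination of $\sigma$ and $\varphi$ plus a form $\partial\bar\gamma+\db\gamma$. Extend $\gamma$ to $\tW$ and subtract this form. Subtract also multiples of curvature forms of the bundles $\OO(E_j)$. We then have $\psi'|_{E_j}=d_j'\sigma$, and we take $\psi_W=\tau\beta+\psi'$.

\emph{Step 4: the potential on $Q$.} Choose coordinates so that $\sigma$ and $\varphi$ are the Fubini--Study forms of $[v]$ and $[w]$. On $SL(2,\C)$ put $\ell=\log\tr ZZ^*$. The function $\ell-\tau'$ is smooth on $Q$ and constant on $E$. The form $dd^c\ell$ is smooth on $Q$, is positive off $E$, and restricts to $\sigma+\varphi$ on $E$.

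We also need a pluriclosed form with flux through $S^3$, like the one in the solution of \cite{MN}; compare \cite{FG}. The form $|z|^{-2}dd^c|z|^2$ on $\C^2\setminus0$ is $dd^c$-closed. Pull it back by $Z\mapsto\xi^*Z$ and average over unit vectors $\xi\in\C^2$. The result is the $dd^c$-closed form
\[
\mu_1=2i\tr(\mathsf B\,dZ\wedge dZ^*),\qquad \mathsf B=\int\frac{\xi\xi^*}{|\xi^*Z|^2}\,d\xi .
\]
At $Z=\operatorname{diag}(e^{r/2},e^{-r/2})$ the matrix $\mathsf B$ is diagonal, with
\[
\mathsf B_{11}+\mathsf B_{22}=\frac r{\sinh r},\qquad e^r\mathsf B_{11}+e^{-r}\mathsf B_{22}=1 .
\]
Since $e^\ell=2\cosh r$, equivariance gives
\[
\mathsf B=e^{-\ell}\big(\mathsf b_1\,\mathrm{Id}+\mathsf b_2\,e^{-\ell}ZZ^*\big),\qquad \mathsf b_1=2\ell-1+O(\ell e^{-2\ell}),\quad \mathsf b_2=2-2\ell+O(\ell e^{-2\ell}),
\]
together with derivatives. The forms $2ie^{-\ell}\tr(dZ\wedge dZ^*)$ and $2ie^{-2\ell}\tr(ZZ^*dZ\wedge dZ^*)$ are smooth in logarithmic frames. Along $E$ they equal $\nu+\sigma+\varphi$ and $\nu+\varphi$. Consequently
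\[
\mu_2=\mu_1-\tfrac12dd^c(\ell^2)=(\ell-1)(\sigma-\varphi)+O(\ell e^{-\ell/2}).
\]
Put $\psi_Y=\frac{p-2}2\,\ell\,dd^c\ell+\frac p2\,\mu_2$. Then $dd^c\psi_Y=\frac{p-2}2(dd^c\ell)^2>0$, and the leading term of $\psi_Y$ is $\tau'(p\sigma-\Theta)$. After subtracting a multiple of $\Theta$, it has the expansion required in Lemma~\ref{patch}.

The lemma gives $\psi_t$ on $W_t$ with $dd^c\psi_t>0$. Moreover $\Lambda^{-1}\int_{\Sigma_t}\psi_t\to p\int_\Sigma h>0$ as $t\to0$. This proves (3).
\end{proof}

The conjugate manifold $\overline W$, with the curve $\overline\Sigma$ and the form $-\psi$, has the same properties. It determines the same spin structure and the representation $\bar\rho_0\cong\rho_0$.

\subsection{The hyperbolic manifold}

\begin{prop}\label{hyp}
Let $(\Sigma,\vartheta,\rho_0)$ be as in Proposition~\ref{block}, and let $G$ be finitely presented. There are $\Gamma$ and $\rho$ satisfying the assumptions of Theorem~\ref{trans} such that each boundary component of $M$, with its spin structure and representation, is $(\Sigma,\vartheta,\rho_0)$ or its conjugate, and
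\[
\pi_1(M)/\langle\!\langle\pi_1(\Sigma_j)\text{ for all }j\rangle\!\rangle\cong G .
\]
\end{prop}

\begin{proof}
Write $G=\langle g_1,\dots,g_n\mid r_1,\dots,r_m\rangle$. Let $F$ be the free group on $g_1,\dots,g_n,h_1,h_2$. Define $\rho$ on $F$ by $g_i\mapsto1$, $h_1\mapsto k_1=\rho_0(a_1)$ and $h_2\mapsto k_2=\rho_0(b_1)$. Consider the pairs
\begin{equation}\label{pairs}
(h_1,h_2),\qquad(wh_1,h_2),\qquad(h_1,wh_2),
\end{equation}
where $w$ runs over the $r_j$ and the commutators $[g_i,h_1]$, $[g_i,h_2]$. Each pair is sent to $(k_1,k_2)$ by $\rho$. The quotient of $F$ by all the entries is $G$.

We claim that a cocycle $z:F\to\su$ which is a coboundary on the subgroup generated by each pair is a coboundary. We may assume $z(h_1)=z(h_2)=0$. The second pair gives $z(w)=(k_1-1)\xi$ with $k_2\xi=\xi$. The third shows that $z(w)$ lies in the image of $k_2-1$, so it is orthogonal to $\xi$. Thus $\langle k_1\xi,\xi\rangle=|\xi|^2$, which forces $z(w)=0$. Taking the commutators for $w$, we find that $z(g_i)$ is fixed by $k_1$ and $k_2$. These do not commute, so $z(g_i)=0$. This proves the claim.

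Let $M_0$ be a connected sum of copies of $S^1\times S^2$ with fundamental group $F$, and give it a spin structure. Represent the pairs \eqref{pairs} by disjoint wedges of two circles, and delete small balls around their vertices. Myers' theorem \cite{My} concerns a compact proper one-manifold in a compact connected orientable three-manifold, meeting every boundary sphere in at least two points. It says that such a one-manifold is homotopic, relative to its boundary, to one whose exterior is irreducible, boundary-irreducible, atoroidal and anannular. We thus obtain disjoint genus two handlebodies $H_i\subset M_0$, representing the pairs, whose exterior $M_1$ has these properties. In particular $\pi_1(M_1)$ contains no $\mathbb Z^2$.

Let $J=[0,1]$. Identify each $H_i$ with $S\times J$, reversing orientation, so that $(a_1,b_1)$ corresponds to the given pair. Twists along meridian discs act trivially on $\pi_1(H_i)$ and transitively on the four spin structures of $H_i$. So we can make the spin structure on $H_i$ agree with the one given by $\vartheta$. For each $i$, glue a copy of $S'\times J$ to $M_1$ along the annulus $\partial S\times J\subset\partial H_i$. Call the result $M$. Each $i$ contributes two boundary components, $\Sigma\times\{0\}$ and $\Sigma\times\{1\}$, with opposite orientations. The spin structures and flat bundles glue, and on each boundary component they are $\vartheta$ and $\rho_0$.

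The gluing annuli are incompressible, so $M$ is irreducible. The subgroup $\pi_1(\partial S')$ is malnormal in the free group $\pi_1(S')$, so $\pi_1(M)$ contains no $\mathbb Z^2$. By Thurston's hyperbolization theorem and the Ahlfors--Bers theorem, $M$ is a convex cocompact Kleinian manifold with any prescribed conformal structure on its boundary \cite{Ka}. We prescribe $\Sigma$ or $\overline\Sigma$ according to orientation, and lift the group to $SL(2,\C)$ by the spin structure.

The group $\pi_1(\partial H_i)$ is generated by $\pi_1(S\times\{0\})$ and $\pi_1(S\times\{1\})$. So killing the boundary groups of $M$ kills every $\pi_1(S'\times J)$ and every $\pi_1(\partial H_i)$. What remains is the quotient of $F$ by the entries of \eqref{pairs}, which is $G$.

Finally, let a class in $H^1(M,\su_\rho)$ vanish on $\partial M$. The representation is irreducible on $S'$ and on $\partial H_i$, so these have no twisted $H^0$. By Mayer--Vietoris, the class vanishes on
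\[
B_i=(\Sigma\times\partial J)\cup(S'\times J)\supset\partial H_i .
\]
Its restriction to $M_1$ therefore extends to a class on $M_0$ which vanishes on each $H_i$. This extension is zero by the claim. Mayer--Vietoris for $M=M_1\cup\bigcup B_i$ now shows that the original class is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(a)}
Apply Theorem~\ref{trans} to the data of Proposition~\ref{hyp}, taking each $W_j$ to be $W$ or $\overline W$. We obtain $X$ and $\psi$. The manifolds $W_j\setminus\Sigma_j$ are simply connected, and $\pi_1(Y^\circ)=\pi_1(M)$. By van Kampen's theorem $\pi_1(X)\cong G$. \qed

\section{The anomaly cancellation and the non-constant dilaton}\label{anomaly}

\subsection{A reference connection}

\begin{lemma}\label{conn}
Let $X$ be the threefold just constructed. For any Riemannian metric and any open ball in $X$, there is a metric connection $\nabla_0$ on $TX$ with $p_1(\nabla_0)=0$ as a form, which has a parallel orthonormal frame outside a compact subset of the ball.
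\end{lemma}

\begin{proof}
On the piece $Y^\circ$, the tangent bundle is an $SU(3)$-bundle pulled back from $M$, hence trivial. So $c_2(X)$ comes from the relative group $H^4(X,Y^\circ;\mathbb Z)$. By duality this group is
\[
\bigoplus H_2(W_j\setminus\Sigma_j,\mathbb Z)=\bigoplus H_2(W_j,\mathbb Z)=0 .
\]
Since $\pi_4(SU(3))=0$, the bundle $TX$ is trivial off a point. The group $\pi_5(SO(6))$ is generated by the class of $TS^6$. Hence $TX$ is isometric to the pull-back of $TS^6$ by a smooth map which is constant outside a compact subset of the ball. Pull back the round connection. Its curvature forms are decomposable, so its Pontrjagin form vanishes.
\end{proof}

\subsection{The equation for the metric}
For a real function $f$ put $\cQ(f)=df\wedge d^cf$. For a real one-form $\xi$ put $D\xi=(d\xi)^{1,1}$. Then
\begin{equation}\label{ids}
dd^c\cQ(f)=-(dd^cf)^2,\qquad dd^cD\xi=0,\qquad D(u\,d^cv)=(du\wedge d^cv)^{1,1}+u\,dd^cv .
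\end{equation}
The next proof combines Nash's corrugations, in the form used for the Monge--Amp\`ere equation in \cite{LP}, with the variation of the dilaton functional in an Aeppli class \cite{GRST}. The flexibility of Pontrjagin forms in high rank was observed in \cite{Da}.

\begin{prop}\label{solve}
Let $(X,\Omega)$ be a compact threefold with a holomorphic volume form, and let $d\Phi(\omega_0)=0$. There are a smooth Hermitian form $\omega$, arbitrarily $C^0$-close to $\omega_0$, and a smooth function $f$, constant on some ball, such that
\[
d\Phi(\omega)=0,\qquad dd^c\omega=-(dd^cf)^2 .
\]
\end{prop}

\begin{proof}
Fix $0<\gamma<1$. Traces, norms and the codifferential $\delta$ refer to $\omega_0$.

\emph{Step 1: an elliptic system.} For a small real $(1,1)$-form $e$, consider the following equation for a real one-form $\xi$:
\begin{equation}\label{ell}
\int_X\Phi(\omega_0+e+D\xi)\wedge D\eta-\int_X\delta\xi\,\delta\eta\,dV=0\qquad\text{for all one-forms }\eta .
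\end{equation}
Taking $\eta$ exact shows that $\delta\xi=0$. So \eqref{ell} implies $d\Phi(\omega_0+e+D\xi)=0$. The derivative of $\Phi$ at $\omega_0$ satisfies
\[
\Phi'(e)\wedge e'=\tfrac13\|\Omega\|\big(\tfrac12\tr e\,\tr e'-\langle e,e'\rangle\big)\,\omega_0^3 ,
\]
which is a symmetric non-degenerate pairing. For real covectors $\zeta\neq0$ and $\xi$, the form $e=(\zeta\wedge\xi)^{1,1}$ has at most one positive and one negative eigenvalue. Hence $(\tr e)^2\le|e|^2$. Also $e=0$ only if $\xi\in\mathbb R\zeta$. It follows that the linearization of \eqref{ell} is self-adjoint and strongly elliptic. It is therefore Fredholm from $C^{1,\gamma}$ to $C^{-1,\gamma}$.

Let $\cK$ be its kernel, which consists of smooth coclosed forms, and let $\cK_0=\cK\cap\ker D$. The left side of \eqref{ell} always vanishes for $\eta\in\cK_0$. Choose smooth real $(1,1)$-forms $\beta_1,\dots,\beta_k$ such that the functionals $\eta\mapsto\int\Phi'(\beta_i)\wedge D\eta$ form a basis of $(\cK/\cK_0)^*$. After a small change in $L^2$, we may assume that they vanish on some non-empty open set $O$. Write $s\cdot\beta=\sum s_i\beta_i$.

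Now apply the implicit function theorem in the unknowns $(\xi,s)$, with $\xi\perp\cK$ and with values in the annihilator of $\cK_0$. It gives maps $\xi(e)\in C^{1,\gamma}$ and $s(e)\in\mathbb R^k$, defined and continuous for $e$ small in $C^{0,\gamma}$ and vanishing at $e=0$, such that
\begin{equation}\label{ift}
d\Phi\big(\omega_0+s(e)\cdot\beta+e+D\xi(e)\big)=0 .
\end{equation}
If $e$ is smooth, then so is $\xi(e)$, by regularity for the strongly elliptic system \eqref{ell}.

\emph{Step 2: corrugations.} Near any point there are nine real linear functions $\zeta$ whose forms $\cQ(\zeta)$ are a basis in which $\omega_0$ has positive coefficients. Using a partition of unity by squares, we can write, for $s$ in a small closed ball,
\[
\omega_0+s\cdot\beta=\sum_{j=1}^na_{j,s}^2\,\cQ(\zeta_j).
\]
The $a_{j,s}$ are supported in coordinate charts, depend smoothly on $s$, and are independent of $s$ on $O$. We can also arrange that $a_{1,s}$ is non-zero and has compact support in $O$.

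Let $f$ be smooth and $w=\sqrt2\,\lambda^{-1}a\sin\lambda\zeta$. Then
\[
\cQ(f+w)=\cQ(f)+2(dw\wedge d^cf)^{1,1}+a^2(1+\cos2\lambda\zeta)\,\cQ(\zeta)+O(\lambda^{\gamma-1})
\]
in $C^{0,\gamma}$. By \eqref{ids}, the second term is $2D(w\,d^cf)+O(\lambda^{\gamma-1})$. Similarly, the term with the cosine is $D\big((2\lambda)^{-1}a^2\sin(2\lambda\zeta)\,d^c\zeta\big)+O(\lambda^{\gamma-1})$. So, modulo the image of $D$, adding $w$ to $f$ adds $a^2\cQ(\zeta)+O(\lambda^{\gamma-1})$ to $\cQ(f)$.

Start from $f=0$ and add the $n$ corrugations in turn, with frequencies $\lambda_1\ll\dots\ll\lambda_n$ independent of $s$. We obtain smooth functions $f_s$ with
\begin{equation}\label{approx}
\cQ(f_s)=\omega_0+s\cdot\beta+e_s+D\eta_s .
\end{equation}
Here $e_s$ is smooth, depends continuously on $s$, and is as small as we wish in $C^{0,\gamma}$, uniformly in $s$.

On $O$ the function $f_s$ does not depend on $s$. It has a local maximum at some point $o\in O$, since the first corrugation dominates the others in $C^0$. Use a cut-off at scale $r$ to make $f_s$ equal to $f_s(o)$ near $o$. As $df_s(o)=0$, this changes $\cQ(f_s)$ by $O(r^{2-\gamma})$ in $C^{0,\gamma}$. So \eqref{approx} still holds with $e_s$ small, and now $f_s$ is constant on a ball.

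\emph{Step 3: conclusion.} When $e_s$ is small enough, $s\mapsto s(e_s)$ maps the parameter ball continuously into itself. By Brouwer's theorem it has a fixed point $s$. Put $f=f_s$ and $\omega=\omega_0+s\cdot\beta+e_s+D\xi(e_s)$. Then $d\Phi(\omega)=0$ by \eqref{ift}. By \eqref{approx}, $\omega-\cQ(f)$ lies in the image of $D$, and \eqref{ids} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(b)}
Let $\Phi(\omega_0)=dd^c\psi$, with $\psi$ as in part (a). We may assume that $\|\Omega\|_{\omega_0}$ is not constant. Indeed, if it is constant, add to $\psi$ a small multiple of $u\,\omega_0$, where $u$ is supported in a small ball and $\omega_0\wedge dd^c(u\,\omega_0)\not\equiv0$. This changes the norm inside the ball and not outside it.

Take $\omega$ and $f$ from Proposition~\ref{solve}, with $\omega$ so close to $\omega_0$ that the dilaton is non-constant. With any flat gauge field, \eqref{susy} holds. The flux is non-zero because $X$ is not K\"ahler.

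Take $\nabla_0$ from Lemma~\ref{conn}, for the metric of $\omega$ and a ball on which $f$ is constant. Let $I_{12}$ generate rotations in the first two vectors of the parallel frame, and put
\[
\nabla=\nabla_0+\frac2{\sqrt{\alpha'}}\,d^cf\otimes I_{12}.
\]
This is a smooth metric connection on $TX$, since $d^cf=0$ on the ball. It satisfies
\[
\frac{\alpha'}4\,8\pi^2p_1(\nabla)=(dd^cf)^2=-dd^c\omega=dH .
\]
This is \eqref{anom}, and Theorem~\ref{main} is proved. \qed

\medskip
It remains open whether these threefolds carry solutions in which $\nabla$ is the Chern connection, the $(-)$-connection or an instanton.

\end{document}
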